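\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\TC}{T_{\C}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Simple groups with the same trace distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

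\begin{abstract}
Katz and Larsen asked how much of a compact group $G\le\U(V)$ can be recovered from the distribution of its trace, or equivalently from the dimensions of its invariants in the spaces $V^{\otimes a}\otimes (V^*)^{\otimes b}$. We prove that two simple groups acting irreducibly with the same trace distribution are conjugate. The theorem of Larsen and Pink reaches this conclusion from the distribution of the entire characteristic polynomial. For an arbitrary compact group, we show that the trace distribution determines the number of components and the trace distribution of the identity component. The main tool is a result on symmetric Laurent polynomials with positive coefficients: the constant terms of the powers of such a polynomial determine the Ehrhart series of the polar of its Newton polytope.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that one can sample elements of an unknown closed subgroup $G$ of a unitary group $\U(V)$, but can observe only their traces. Can $G$ be recovered? This is the situation for a family of exponential sums, whose values are distributed like the trace on a compact form of the monodromy group \cite[3.5.3]{De}. What one observes is the \emph{Sato--Tate measure} $\mu_G$, the image of Haar measure under the character $\chi$ of $V$. Knowing it is the same as knowing its moments
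\[
M_{a,b}(G)=\int_G\chi^a\bar\chi^b=\dim\bigl(V^{\otimes a}\otimes (V^*)^{\otimes b}\bigr)^G,
\]
so this is an inverse problem in invariant theory. It was suggested by Katz and has been studied by Larsen in \cite{La02} and \cite{La25}.

In general the answer is no, even for connected groups \cite{LP}, \cite{AYY}. The main positive result is due to Larsen and Pink \cite[Th.~2]{LP}, see also \cite{Yu}. It says that a connected semisimple group acting irreducibly is determined by the dimensions of its invariants in \emph{all} representations of $\U(V)$, that is, by the distribution of the whole characteristic polynomial.\footnote{The introduction of \cite{La02} quotes this theorem as a statement about $\mu_G$ alone. The hypothesis in \cite{LP} is the stronger one just described, and we know of no proof of the quoted version.}

We prove that for simple groups the trace is enough: two simple groups that act irreducibly and have the same Sato--Tate measure are conjugate (Theorem \ref{MT}). When $G$ is exceptional, or of type $B$, $C$ or $D$ and rank greater than 16, the measure singles out $(G,V)$ among all compact groups and representations (Corollary \ref{all}). We also show that, for every compact $G$, the measure $\mu_G$ determines $\mu_{G^\circ}$ and the number of components of $G$ (Theorem \ref{components}). The same argument recovers the dimension and the rank, which are recorded as known in \cite{La25} for subgroups of $\SU(V)$. In particular $\mu_G$ detects whether $G^\circ$ is a torus, as was expected at the end of \cite{La02}. We do not settle the problem for semisimple groups with several simple factors, see \S\ref{rest.sec}.

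The central step is Theorem \ref{ehrhart}. It says that the distribution of a self-dual character on a torus determines the number of lattice points in each dilate of the polar of its weight polytope. These numbers appear as coefficients in the monodromy of a volume function, and they are explicit enough for the highest weight to be read from them in every type except $A$. Type $A$ is handled by a Gaussian computation.

Several ideas have precedents. The passage from the compact torus to the positive real one in \S\ref{remind.sec} extends to higher rank the ``Wick rotation'' that Larsen used for random walks on $\Z$ \cite{La25}. (In higher rank, the return probabilities of a walk do not determine it \cite{BGM}.) The critical point about which we rotate is Galkin's conifold point \cite{Ga}, and its Picard--Lefschetz transformation is applied to the compact torus in \cite{GHI}. Relations between twists of the positive real locus and lattice point counts are familiar from mirror symmetry \cite{Ab}, \cite{Ir}, and the Ehrhart series of the polar polytope is known to be preserved by mutations \cite{ACGK}. We give direct proofs, which need no nondegeneracy hypothesis on the character.

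\subsection*{Notation and conventions}
A \emph{pair} $(G,V)$ is a nonzero finite-dimensional Hermitian space $V$ together with a closed subgroup $G\le\U(V)$. Pairs $(G,V)$ and $(G',V')$ are \emph{isomorphic} if some isometry $V\to V'$ conjugates $G$ onto $G'$. Objects attached to a second pair carry a prime. A compact group is \emph{simple} if it is connected and its Lie algebra is simple. Haar measures on compact groups have mass 1. Roots and weights are numbered as in \cite[Plates I--IX]{Bou}, and $\la^*$ is the highest weight dual to $\la$. We regard $D_3$ as $A_3$ and $C_2$ as $B_2$. The coefficient of $z^m$ in a series $g$ is written $[z^m]g$.

\section{Preliminaries on Laurent polynomials}\label{remind.sec}

Put $\TC=(\C^\times)^r$ with $r\ge1$. It contains the compact torus $T$ and the positive real torus $T_+=\{e^X\mid X\in\R^r\}$. Call a Laurent polynomial $f=\sum_{\beta\in A}c_\beta x^\beta$ \emph{admissible} if $A=-A$ generates $\Z^r$ and $c_\beta=c_{-\beta}>0$ for all $\beta\in A$. Fix such an $f$ and put
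\[
d=f(1),\qquad \|X\|_f=\max_{\beta\in A}\pair{\beta,X}.
\]
The function $\|\cdot\|_f$ is a norm on $\R^r$ whose unit ball is the polar of the Newton polytope of $f$. It takes integer values on $\Z^r$, and
\begin{equation}\label{trop}
\log f(e^X)=\|X\|_f+O(1).
\end{equation}
On $T$, the function $f$ is real and attains its maximum $d$ only at $1$. On $\R^r$, the function $f(e^X)$ is proper, has positive definite Hessian, and attains its minimum $d$ at $0$. So for every Laurent polynomial $\phi$, the function
\[
v_\phi(t)=\int_{f(e^X)\le t}\phi(e^X)\,dX
\]
is real analytic on $(d,\infty)$.

The even function $f(e^X)$ equals $d+Q(X)+O(|X|^4)$ with $Q$ positive definite. By the inverse function theorem, for $\theta\in S^{r-1}$ and small $w\in\C$ there is a solution $\xi(w,\theta)=w/\sqrt{Q(\theta)}+O(w^3)$ of $f(e^{\xi\theta})=d+w^2$. It is smooth in $\theta$, holomorphic and odd in $w$, and real for real $w$. We obtain spheres
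\begin{equation}\label{sphere}
\delta_w=\{e^{\xi(w,\theta)\theta}\mid\theta\in S^{r-1}\}\subseteq f^{-1}(d+w^2).
\end{equation}
For real $w$, the sphere $\delta_w$ is the intersection of this fiber with $T_+$. For imaginary $w$, it is the intersection with $T$.

\begin{lem}\label{wick}
Let $\phi$ be a Laurent polynomial with $\phi(x^{-1})=\phi(x)$. There is a convergent power series $g$ such that, for small $y>0$,
\[
v_\phi(d+y)=y^{r/2}g(y)\quad\text{and}\quad\int_{T\cap\{f\ge d-y\}}\phi=(2\pi)^{-r}y^{r/2}g(-y).
\]
\end{lem}

\begin{proof}
Since $\phi(e^{s\theta})$ is even in $s$ and $\xi$ is odd in $w$, the integral
\[
\int_{S^{r-1}}\int_0^{\xi(w,\theta)}\phi(e^{s\theta})s^{r-1}\,ds\,d\theta
\]
has the form $w^rg(w^2)$. Take $w=\sqrt y$ and $w=i\sqrt y$.
\end{proof}

For $\operatorname{Re}s$ large, put
\[
Z_\phi(s)=\int_d^\infty t^{-s}\,dv_\phi(t)=\int_{\R^r}\phi(e^X)f(e^X)^{-s}\,dX.
\]

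\begin{lem}\label{mellin}
The function $Z_\phi$ extends meromorphically to $\C$. There is a constant $C>0$, depending only on $f$, such that for all $\phi$ and all integers $n\ge0$,
\[
\lim_{s\to-n}(s+n)^rZ_\phi(s)=C\int_T\phi f^n.
\]
\end{lem}

\begin{proof}
As $Z_\phi(s)=Z_{\phi f^n}(s+n)$, we may assume that $n=0$ and $\phi=x^\beta$. Subdivide $\R^r$ into finitely many rational simplicial cones, on each of which $\|\cdot\|_f$ is given by a single element of $A$. On the cone spanned by $e_1,\dots,e_r\in\Z^r$, substitute $X=-\sum(\log y_i)e_i$. Then $f(e^X)=g(y)\prod y_i^{-\|e_i\|_f}$, where $g$ is a polynomial that is positive on $[0,1]^r$. The cone contributes
\[
|\det(e_1,\dots,e_r)|\int_{[0,1]^r}g(y)^{-s}\prod y_i^{a_i-1}\,dy,\qquad a_i=s\|e_i\|_f-\pair{\beta,e_i}.
\]
Regard $s$ and the $a_i$ as independent. Integration by parts shows that the integral is meromorphic, with at most simple poles along the hyperplanes $a_i=-k_i$ for integers $k_i\ge0$. The iterated residue at $a=-k$ is the Taylor coefficient of $y^k$ in $g^{-s}$. At $s=0$ we have $g^{-s}=1$. So the cone contributes $|\det(e_1,\dots,e_r)|/\prod\|e_i\|_f$ to the limit if $\beta=0$, and nothing otherwise.
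\end{proof}

\section{The identity component and the maximal torus}

\begin{thm}\label{components}
Let $(G,V)$ and $(G',V')$ be pairs with $\mu_G=\mu_{G'}$. Then $G$ and $G'$ have the same dimension, the same rank and the same number of components, and $\mu_{G^\circ}=\mu_{G'^\circ}$.
\end{thm}

\begin{proof}
Fix $a,b\ge0$, put $f=\chi+\bar\chi+\chi^a\bar\chi^b+\chi^b\bar\chi^a$, and define $f'$ in the same way. These real functions have the same distribution, so they have the same maximum $d$. Each attains it only at the identity. Thus $G$ is finite if and only if the distribution has an atom at $d$, and then the atom has mass $1/|G|$. We may therefore assume that both groups have positive rank.

The restriction of $f$ to a maximal torus $T$ of $G^\circ$ is admissible, because $V$ is faithful. Let $\phi=|W|^{-1}\prod_\alpha(1-x^\alpha)$ be the density in Weyl's integration formula for $G^\circ$. For small $y>0$ the set $\{f\ge d-y\}$ lies in $G^\circ$, so its measure in $G$ is
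\begin{equation}\label{tail}
\frac1{[G:G^\circ]}\int_{T\cap\{f\ge d-y\}}\phi.
\end{equation}
The density is nonnegative and vanishes at $1$ to order $\dim G-r$, where $r=\dim T$. Hence \eqref{tail} is asymptotic to a positive multiple of $y^{(\dim G)/2}$. It follows that $\dim G=\dim G'$, and therefore $r\equiv r'\bmod2$.

By Lemma \ref{wick} and this congruence, the functions $v_\phi$ and $v_{\phi'}$ attached to $f$ and $f'$ differ by a nonzero constant factor near $d$. By analyticity this holds on $(d,\infty)$, so it holds for $Z_\phi$ and $Z_{\phi'}$. As $\int_T\phi=1$, Lemma \ref{mellin} shows that $Z_\phi$ has a pole of order exactly $r$ at $0$. Hence $r=r'$. Dividing the limit at $-n$ in that lemma by the limit at $0$ gives
\[
\int_{G^\circ}f^n=\int_{G'^\circ}f'^n\qquad\text{for all $n\ge0$.}
\]
So $f$ and $f'$ have the same distribution on the identity components, and \eqref{tail} yields $[G:G^\circ]=[G':G'^\circ]$. Since $M_{a,b}=M_{b,a}$, the case $n=1$ says that $M_{1,0}+M_{a,b}$ is the same for $G^\circ$ and $G'^\circ$. Taking first $a=b=0$ and then $a,b$ arbitrary, we see that all the moments agree.
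\end{proof}

The next step is an arithmetic version of the fact, due to Rains \cite{Ra}, that high powers of a random element of a connected group are distributed, up to conjugacy, like a random element of a maximal torus.

\begin{prop}\label{torus}
Let $G$ and $G'$ be connected, with maximal tori $T$ and $T'$. If $\mu_G=\mu_{G'}$, then $\mu_T=\mu_{T'}$.
\end{prop}

\begin{proof}
Put $\psi=\chi^a\bar\chi^b$ and let $p$ be a prime. By Weyl's formula, $M_{pa,pb}(G)$ is the constant term of $\psi(x)^p\prod_{\alpha>0}(1-x^{-\alpha})$. We have $\psi(x)^p\equiv\psi(x^p)\bmod p$. The product over the positive roots has constant term 1, and for large $p$ none of its other exponents is divisible by $p$. Hence $M_{pa,pb}(G)\equiv M_{a,b}(T)\bmod p$ for all large $p$, and these congruences determine the integer $M_{a,b}(T)$.
\end{proof}

\section{Counting lattice points by monodromy}

For an admissible $f$, let $N_f(j)$ be the number of $\nu\in\Z^r$ with $\|\nu\|_f=j$.

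\begin{thm}\label{ehrhart}
Let $f$ and $f'$ be admissible Laurent polynomials. If $f^n$ and $f'^n$ have the same constant term for every $n$, then $N_f(j)=N_{f'}(j)$ for every $j$.
\end{thm}

The proof follows four lemmas. Write $F_t=f^{-1}(t)\subseteq\TC$. There is a finite set $S\subset\C$, containing all critical values, outside which $f$ is a locally trivial fibration \cite[Cor.~5.1]{Ve}. The groups $H_r(\TC,F_t;\Z)$ form a local system on $\C\setminus S$. If $\gamma(t)$ is a flat section, then
\[
I_\gamma(t)=\int_{\gamma(t)}\omega,\qquad\omega=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_r}{x_r},
\]
is holomorphic, with derivative $\int_{\partial\gamma(t)}\omega/df$. Thus parallel transport of $\gamma$ induces analytic continuation of $I_\gamma$.

Fix a real base point $t_0>\max_{s\in S}|s|$, and let $\mathcal H$ be the group of flat sections over $[t_0,\infty)$. It contains the ball
\[
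\Gamma(t)=\{x\in T_+\mid f(x)\le t\},
\]
and $I_\Gamma$ is the function $v:=v_1$ of \S\ref{remind.sec}. The torus $T$ misses $F_t$ for $t>d$, so each $\gamma\in\mathcal H$ has an intersection number $\gamma\cdot T$. We orient $T$ so that $\Gamma\cdot T=1$.

\begin{lem}\label{leading}
For every $\gamma\in\mathcal H$, we have $\gamma\cdot T=\lim_{t\to+\infty}I_\gamma(t)/v(t)$.
\end{lem}

\begin{proof}
It suffices to prove that
\begin{equation}\label{asymp}
I_\gamma(t)=(\gamma\cdot T)\vol\{\|X\|_f\le\log t\}+O\bigl((\log t)^{r-1}\bigr),
\end{equation}
since this applies to $\Gamma$ as well. By Hardt's theorem \cite[Th.~9.3.2]{BCR}, the family of pairs $(\TC,F_t)$ is semialgebraically trivial for large real $t$. So $\gamma(t)$ is represented by a semialgebraic family of compact chains $\gamma_t$. The maximum of $|x_j|^{\pm1}$ on $\gamma_t$ is a semialgebraic function of $t$, and therefore grows at most polynomially. Writing $x_j=e^{X_j+i\theta_j}$, we get $|X|=O(\log t)$ on $\gamma_t$.

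Expand $\omega=\bigwedge(dX_j+i\,d\theta_j)$, and consider the term that contains $d\theta_j$ exactly for $j\in J$. It is pulled back by the semialgebraic map recording $x_j/|x_j|$ for $j\in J$ and $|x_j|$ for $j\notin J$. On $\gamma_t$, almost all fibers of this map are finite, of cardinality bounded independently of $t$. So the term contributes $O((\log t)^{r-|J|})$, and only $J=\emptyset$ matters. That term contributes $\int n_t(X)\,dX$, where $n_t(X)$ is the signed number of points of $\gamma_t$ on the torus $e^XT$. The function $n_t$ is uniformly bounded almost everywhere. Where $e^XT$ misses $F_t$, it agrees almost everywhere with the locally constant function $\gamma(t)\cdot e^XT$.

Fix a large constant $K$. Discard the points within distance $K$ of one of the hyperplanes $\pair{\beta-\beta',X}=0$ or $\pair{\beta,X}=\log t$ with $\beta,\beta'\in A$. In the range $|X|=O(\log t)$, they have volume $O((\log t)^{r-1})$. Let $X$ be one of the remaining points. If $\|X\|_f<\log t$, then $f(e^X)<t$. By convexity, $|f|<t$ on $e^{sX}T$ for $0\le s\le1$, so $\gamma(t)\cdot e^XT=\gamma\cdot T$. If $\|X\|_f>\log t$, then on $e^{sX}T$, for every $s\ge1$, one monomial of $f$ is larger in absolute value than $t$ and all the other monomials together. These tori miss $F_t$, and for large $s$ they miss $\gamma_t$, so $\gamma(t)\cdot e^XT=0$. This proves \eqref{asymp}.
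\end{proof}

Let $Y$ be $T$ or $T_+$. It is a closed, oriented submanifold of $\TC$ of real dimension $r$, and $f(Y)$ is a closed interval in $\R$. The intersection number $\gamma(t)\cdot Y$ is defined and locally constant for $t\notin f(Y)\cup S$. Intersection numbers of $(r-1)$-cycles will be taken in the fiber containing them, and are preserved by parallel transport.

\begin{lem}\label{cross}
When $t$ crosses $f(Y)$ transversally at a point $t_1\notin S$, the number $\gamma(t)\cdot Y$ changes by $\pm\,\partial\gamma(t_1)\cdot(Y\cap F_{t_1})$.
\end{lem}

\begin{proof}
As $Y$ is totally real, a critical point of $f|_Y$ is a critical point of $f$. So $Y\cap F_{t_1}$ is a compact regular level set in $Y$, and we orient it as such. Choose a cycle representing $\partial\gamma(t_1)$ that is transverse to it in $F_{t_1}$. The change in $\gamma$ is the chain $\Sigma$ swept out by this cycle as $t$ moves. Since $f$ is real on $Y$, the chain $\Sigma$ meets $Y$ only in $F_{t_1}$. At each such point, $\Sigma$ and $Y$ each have one tangent direction transverse to the fiber, and $df$ maps these to the direction of the path and to the real axis. So the intersection is transverse, and its sign agrees with the sign in the fiber up to a factor that does not depend on the point.
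\end{proof}

We use two loops based at $t_0$. The loop $\sigma_\infty$ is the counterclockwise circle $|t|=t_0$. The loop $\sigma_d$ follows the real axis down to $d+\eps$, avoiding points of $S$ by small half circles, goes once around $|t-d|=\eps$, and returns along the same path. Here $\eps>0$ is sufficiently small.

\begin{lem}\label{small}
For every $\gamma\in\mathcal H$, we have $(\sigma_d\gamma)\cdot T-\gamma\cdot T=\pm\,\partial\gamma\cdot\partial\Gamma$.
\end{lem}

\begin{proof}
The loop meets $f(T)$ only at $d-\eps$, and $T\cap F_{d-\eps}=\delta_{i\sqrt\eps}$. By Lemma \ref{cross}, it is enough to show that transport along the first half of the loop carries $\partial\Gamma$ to $\pm\delta_{i\sqrt\eps}$. For each real $t>d$, even one in $S$, the sphere $T_+\cap F_t$ is compact and consists of regular points of $f$. It therefore deforms continuously into all nearby fibers. Hence transport to $d+\eps$ carries $\partial\Gamma$ to $T_+\cap F_{d+\eps}=\delta_{\sqrt\eps}$. The spheres \eqref{sphere} give the transport from there to $d-\eps$.
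\end{proof}

\begin{lem}\label{large}
For every integer $j\ge1$, we have $\partial(\sigma_\infty^j\Gamma)\cdot\partial\Gamma=\pm N_f(j)$.
\end{lem}

\begin{proof}
We may replace $\sigma_\infty$ by a circle of radius $R=e^L$, with $L$ large in terms of $f$, $S$ and $j$. Let $D=\{X\mid f(e^X)\le R\}$. For $0\le\vartheta\le2\pi(j+1)$, consider the chain
\[
\Gamma_\vartheta\colon D\to\TC,\qquad X\mapsto e^{(1+i\vartheta/L)X}.
\]
For $X\in\partial D$, put $y_\beta=\pair{\beta,X}-L$, so that $\sum c_\beta e^{y_\beta}=1$. The $y_\beta$ are bounded above independently of $L$, so the $|y_\beta|e^{y_\beta}$ are bounded. Therefore
\[
f(\Gamma_\vartheta(X))=Re^{i\vartheta}\sum c_\beta e^{y_\beta}e^{i\vartheta y_\beta/L}=Re^{i\vartheta}\bigl(1+O(1/L)\bigr).
\]
Thus $f$ maps the boundary of $\Gamma_\vartheta$ into the disc $\Delta_\vartheta$ of radius $R/2$ about $Re^{i\vartheta}$. This disc misses $S$, so $H_r(\TC,f^{-1}\Delta_\vartheta)=H_r(\TC,F_{Re^{i\vartheta}})$. By continuity in $\vartheta$, the chain $\Gamma_\vartheta$ represents the transport of $\Gamma$ through the angle $\vartheta$.

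Take $\vartheta=2\pi(k+\frac12)$ with $k=j-1$ or $j$. Then $\Delta_\vartheta$ misses $f(T_+)$, so we may use $\Gamma_\vartheta$ to compute the intersection number with $T_+$. The point $\Gamma_\vartheta(X)$ lies in $T_+$ exactly when $X=L\nu/(k+\frac12)$ with $\nu\in\Z^r$. By \eqref{trop}, such an $X$ lies in $D$ exactly when $\|\nu\|_f\le k$. The submanifold $T_+$ is defined by the vanishing of the arguments of the coordinates, and these arguments equal $\vartheta X/L$ on $\Gamma_\vartheta$. So all the intersections are transverse, with a common sign that does not depend on $k$. The intersection numbers for $k=j-1$ and $k=j$ therefore differ by $\pm N_f(j)$. Between these two angles the path crosses $f(T_+)$ once, at $\vartheta=2\pi j$. Apply Lemma \ref{cross} with $Y=T_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ehrhart}]
The hypothesis says that $f$ and $f'$ have the same distribution on their compact tori. Lemma \ref{wick} with $\phi=1$, for which $g(0)\ne0$, shows that they have the same number of variables and the same function $v$. Choose one $S$, $t_0$ and $\eps$ for both, and let loops act on $v$ by analytic continuation. Lemmas \ref{leading}, \ref{small} and \ref{large} give, for $j\ge1$,
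\begin{equation}\label{formula}
N_f(j)=\left|\lim_{t\to+\infty}\frac{(\sigma_d\sigma_\infty^jv)(t)-(\sigma_\infty^jv)(t)}{v(t)}\right|.
\end{equation}
The right side depends only on $v$.
\end{proof}

\begin{eg}
For $f=x+x^{-1}$ we have $v(t)=2\operatorname{arccosh}(t/2)$. Then $\sigma_\infty^jv=v+4\pi ij$ and $\sigma_dv=-v$, so \eqref{formula} returns $N_f(j)=2$, the number of integers of absolute value $j$.
\end{eg}

\section{Recovering the highest weight outside type $A$}

Let $G$ be simple and let $V$ be irreducible, with highest weight $\la$. Let $\Lambda$ be the coweight lattice, with basis the fundamental coweights $\omega_i^\vee$. For dominant $\nu\in\Lambda$, put
\[
b(\nu)=\pair{\la+\la^*,\nu},\qquad c(\nu)=\pair{\la-\la^*,\nu},
\]
and extend $b$ and $c$ to $W$-invariant functions on $\Lambda$. The function $b$ is integer valued, because $\la+\la^*$ lies in the root lattice, and $|c|\le b$.

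\begin{lem}\label{counts}
Suppose that $G$ and $G'$ are simple, act irreducibly, and have $\mu_T=\mu_{T'}$. For all $x$ and $y$, the number of coweights $\nu$ with $b(\nu)=x$ and $|c(\nu)|=y$ is the same for $G$ and $G'$.
\end{lem}

\begin{proof}
Let $e>0$ be a common multiple of the orders of the two centers, let $k\ge e$, and put $f=\chi^{k+e}\bar\chi^{k-e}+\chi^{k-e}\bar\chi^{k+e}$. The exponents of $f$ lie in the root lattice. They generate it, since the differences of weights of $V$ do. So $f$ is an admissible polynomial on the maximal torus of the adjoint group, whose cocharacter lattice is $\Lambda$, and
\[
\|\nu\|_f=k\,b(\nu)+e\,|c(\nu)|.
\]
If $x$ is an integer and $k>ex$, then $b(\nu)=x$ if and only if $kx\le\|\nu\|_f<k(x+1)$. Now apply Theorem \ref{ehrhart}.
\end{proof}

Put $b_i=b(\omega_i^\vee)>0$ and $n_i=|W\omega_i^\vee|$. For a number $x$, put
\[
I=\{i\mid b_i=x\},\qquad J=\{i\mid b_i<x\}.
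\]
The $b_i$ are the coefficients of $\la+\la^*$ in the basis of simple roots, so the following facts can be read from the expressions for the fundamental weights in \cite{Bou}.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item\label{chain} In types $B_2$, $G_2$, $F_4$ and $D_4$, the $b_i$ increase weakly when the nodes are taken in the order $(1,2)$, $(2,1)$, $(1,4,2,3)$ and $(1,3,4,2)$ respectively. For $D_4$ we first apply a suitable diagram automorphism.
\item\label{classical} In types $B_r$ and $C_r$ with $r\ge3$, put $r_0=r-1$. Here $n_r=2^r$. In type $D_r$ with $r\ge5$, put $r_0=r-2$. Here $n_{r-1}=n_r=2^{r-1}$, and we arrange that $b_{r-1}\le b_r$ by a diagram automorphism. In the standard coordinates, $\la+\la^*=(\ell_1,\dots,\ell_r)$ with $\ell_1\ge\dots\ge\ell_r\ge0$, and
\[
b_i=\ell_1+\dots+\ell_i,\qquad n_i=2^i\tbinom ri\qquad(i\le r_0).
\]
If two of these $b_i$ are equal, their common value is $\sum\ell_j$, which is then the largest of all the $b_j$. So if $x<\max b_j$, the only node $\le r_0$ that can lie in $I$ is the first one outside $J$.
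\item\label{E} In types $E_6$, $E_7$ and $E_8$, the $b_i$ increase strictly along each arm of the diagram towards the branch node. So if $x<\max b_j$, then $I$ omits the branch node, and the only node of an arm that can lie in $I$ is the outermost one outside $J$. Table \ref{orbits} lists the $n_i$ on the arms.
\end{enumerate}

\begin{table}[hbt]
\begin{tabular}{c|ccc}
&nodes $1,3$&node $2$&nodes $r,\dots,5$\\ \hline
$E_6$&27, 216&72&27, 216\\
$E_7$&126, 2016&576&56, 756, 4032\\
$E_8$ (divided by 240)&9, 288&72&1, 28, 252, 1008
\end{tabular}
\medskip
\caption{Sizes of the Weyl orbits of the fundamental coweights}\label{orbits}
\end{table}

\begin{prop}\label{notA}
Let $G$ and $G'$ be simple groups of the same rank and dimension, not of type $A$, acting irreducibly on $V$ and $V'$. If $\mu_T=\mu_{T'}$, then there is an isomorphism of their root systems taking $\la$ to $\la'$.
\end{prop}

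\begin{proof}
The two root systems have the same rank and Coxeter number. So they have the same Coxeter diagram, unless one is $E_6$ and the other is $B_6$ or $C_6$. To exclude this, take $x=\min b_i$. The number of coweights with $b(\nu)=x$ is then $\sum_{i\in I}n_i$. For $E_6$ it is 54, 72 or 126, since $b_1=b_6$. For $B_6$ and $C_6$ it is 12, 64, 76 or $3^6-1$. This contradicts Lemma \ref{counts}.

We may therefore identify the nodes of the two diagrams, and we normalize both weights as in \eqref{chain} and \eqref{classical}. We claim that $b_i=b_i'$ for all $i$. If not, let $x$ be the least number for which $I\ne I'$. Then $J=J'$ and $b_i=b_i'$ for $i\in J$. A dominant coweight with $b(\nu)=x$ is either some $\omega_i^\vee$ with $i\in I$, or is supported on $J$. The size of its orbit depends only on its support and the Coxeter diagram. So Lemma \ref{counts} gives
\begin{equation}\label{sums}
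\sum_{i\in I}n_i=\sum_{i\in I'}n_i.
\end{equation}
It follows that neither of $I$ and $I'$ contains the other. In particular neither is the complement of $J$, so $x<\max b_j$ and $x<\max b_j'$.

In case \eqref{chain}, both sets are initial segments of the complement of $J$, a contradiction.

In case \eqref{classical}, their intersections with the set of nodes $>r_0$ are nested. So exactly one of them contains a node $k\le r_0$. Cancelling common terms in \eqref{sums} leaves $2^k\binom rk=2^r$, or possibly $2^k\binom rk=2^{r-1}$ in type $D$. A prime power dividing $\binom rk$ is at most $r$, so $k=1$ or $k=r-1$. In types $B$ and $C$ this forces $r\le2$. In type $D$ it forces $k=1$ and $r\le4$. Both are excluded.

In case \eqref{E}, equation \eqref{sums} says that an entry in one column of Table \ref{orbits} equals an entry in another column, or the sum of one entry from each of the other two. This does not happen for $E_7$ or $E_8$. For $E_6$, the sets $I$ and $I'$ are stable under the diagram involution, and we would need $72=54$ or $72=432$. This proves the claim.

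For $r\ge3$ we have $b_r\ge b_{r-1}$ in type $B_r$, and $b_r=(b_{r-1}+\ell_r)/2<b_{r-1}$ in type $C_r$. So the two root systems are the same, and $\la+\la^*=\la'+\la'^*$. It remains to prove that $c'=\pm c$, for then $\la'$ is $\la$ or $\la^*$. Only $D_r$ with $r$ odd and $E_6$ need attention. Write $\nu=\sum\nu_i\omega_i^\vee$ for a dominant coweight and $c_i=c(\omega_i^\vee)$.

For $D_r$ we have $c(\nu)=c_r(\nu_r-\nu_{r-1})$ and $b_{r-1}=b_r$. Lemma \ref{counts} with $x=b_r$ gives $|c_r|=|c_r'|$.

For $E_6$ we have $c(\nu)=c_1(\nu_1-\nu_6)+c_3(\nu_3-\nu_5)$ and $b_1=b_6<b_3=b_5$. Lemma \ref{counts} with $x=b_1$ gives $|c_1|=|c_1'|$, and then $x=b_3$ gives $|c_3|=|c_3'|$. For $x=b_1+b_3$, the functions $|c|$ and $|c'|$ can differ only on the four dominant coweights whose support meets both $\{1,6\}$ and $\{3,5\}$. The coweight $\omega_1^\vee+\omega_3^\vee$ and its dual have orbits of size 432 and give the value $|c_1+c_3|$. The coweight $\omega_1^\vee+\omega_5^\vee$ and its dual have orbits of size 1080 and give $|c_1-c_3|$. As these sizes differ, $c_1c_3=c_1'c_3'$. Hence $c'=\pm c$.
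\end{proof}

\section{Recovering the highest weight in type $A$}

Fix $n\ge2$ and let $\ft\subset\R^n$ be the hyperplane $\sum X_i=0$. Write $p_m$ for the power sums, $s_\pi$ for the Schur polynomials and $\Delta$ for the Vandermonde determinant in $n$ variables. For $\ka\in\C^n$, the Cauchy--Binet formula gives
\begin{equation}\label{bessel}
B_\ka(X):=\Bigl(\prod_{j<n}j!\Bigr)\frac{\det(e^{\ka_iX_j})}{\Delta(\ka)\Delta(X)}=\sum_\pi s_\pi(\ka)s_\pi(X)\prod_{i=1}^n\frac{(n-i)!}{(\pi_i+n-i)!}.
\end{equation}
By Weyl's formula, the irreducible character of $\SU(n)$ with highest weight $\la\in\ft$ satisfies
\begin{equation}\label{weyl}
\chi(e^X)/\chi(1)=B_{\la+\rho}(X)/B_\rho(X).
\end{equation}
For $2\le m\le n$, define a real homogeneous polynomial of degree $m$ by
\[
P_m(X)=[z^m]\int_0^1w^{m-2}\prod_{i=1}^n\Bigl(1-\frac w{1-zX_i}\Bigr)\,dw.
\]

\begin{lem}\label{first}
If $2\le m\le n$ and $p_j(\ka)=p_j(\ka')$ for all $j<m$, then
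\[
B_\ka(X)-B_{\ka'}(X)=-\frac{p_m(\ka)-p_m(\ka')}{m!}P_m(X)+O(|X|^{m+1}).
\]
The polynomial $P_m$ is invariant under translation by multiples of $(1,\dots,1)$.
\end{lem}

\begin{proof}
Put $\delta=p_m(\ka)-p_m(\ka')$. By the Murnaghan--Nakayama rule, for $|\pi|\le m$ the difference $s_\pi(\ka)-s_\pi(\ka')$ vanishes unless $\pi$ is a hook $(m-a,1^a)$, in which case it is $(-1)^a\delta/m$. By \eqref{bessel}, the part of $B_\ka-B_{\ka'}$ of degree at most $m$ is
\[
\frac\delta m\sum_{a=0}^{m-1}(-1)^a\frac{(n-a-1)!}{(n+m-a-1)!}\,s_{(m-a,1^a)}(X).
\]
On the other hand, with $y=1-w$, Pieri's rule gives
\[
[z^m]\prod_i\frac{y-zX_i}{1-zX_i}=-w\sum_{a=0}^{m-1}(-1)^ay^{n-a-1}s_{(m-a,1^a)}(X).
\]
Multiplying by $w^{m-2}$ and integrating proves the first assertion. For the second, take $\ka'=0$ and let $\ka$ consist of the $m$th roots of unity and $n-m$ zeros. Then $\delta\ne0$, and $B_\ka$ is invariant under the translations in question because $p_1(\ka)=0$. So its homogeneous components are invariant too.
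\end{proof}

Let $\E$ denote expectation for the standard Gaussian measure on $\R^n$. By Lemma \ref{first}, for products of the $P_m$ this is also the Gaussian expectation on $\ft$. The series $R$ in the next proof is the generating function of the free cumulants of the normal law, which count connected pairings \cite{Le}.

\begin{lem}\label{positive}
Let $2\le k,m\le n$. If $m$ is even, then $\E[P_m]\ne0$. If $k$ and $m$ are odd, then $\E[P_kP_m]>0$.
\end{lem}

\begin{proof}
For a multi-index $\beta$, put $\eta_m(\beta)=\E[\partial^\beta P_m]$. Expansion in Hermite polynomials gives
\begin{equation}\label{parseval}
\E[P_kP_m]=\sum_\beta\eta_k(\beta)\eta_m(\beta)/\beta!.
\end{equation}
For a standard Gaussian variable $x$, consider the formal series and the derivation
\[
\zeta=\E\Bigl[\frac z{1-zx}\Bigr]=z+z^3+3z^5+15z^7+\cdots,\qquad D=z^2\frac d{dz}.
\]
The operators $\partial_x$ and $D$ commute and agree on $z/(1-zx)$, so $\E[\partial_x^a(1-zx)^{-1}]=z^{-1}D^a\zeta$. If the nonzero entries of $\beta$ are $a_1,\dots,a_l$, it follows that
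\[
\eta_m(\beta)=(-1)^l[z^m]\Bigl(\prod_{i=1}^lz^{-1}D^{a_i}\zeta\Bigr)\int_0^1w^{m+l-2}(1-w\zeta/z)^{n-l}\,dw.
\]
Replacing the upper limit of integration by $z/\zeta=1+O(z^2)$ changes the integral by $O(z^{2(n-l+1)})$. The product in front is $O(z^l)$ and $2n-l+2>m$, so the coefficient of $z^m$ is unaffected. The new integral is $C(z/\zeta)^{m+l-1}$, where $C>0$ is a value of the beta function. Write $D\zeta=K(\zeta)$, so that $D=K\,d/d\zeta$ and $dz/z^2=d\zeta/K$. Changing variables in the formal residue, we get
\begin{equation}\label{eta}
\begin{split}
\eta_m(\beta)&=(-1)^lC\Res\Bigl(\zeta^{1-m-l}\prod_iD^{a_i}\zeta\;\frac{dz}{z^2}\Bigr)\\
&=(-1)^lC\,[\zeta^{m+l-2}]\,K^{-1}\prod_iD^{a_i}\zeta.
\end{split}
\end{equation}

The recursion for Gaussian moments says that $K=\zeta/z-1$. Put $K=\zeta R(\zeta)$, so that $1/z=1/\zeta+R$. Applying $D$, and writing a dot for $d/d\zeta$, we obtain
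\[
K^{-1}=\zeta^{-2}-\dot R,\qquad\text{that is,}\qquad R=\zeta+\zeta^2R\dot R.
\]
By induction, $R$ is an odd series whose coefficients in all odd degrees are positive. For even $m$, equation \eqref{eta} now gives $\E[P_m]=-C[\zeta^{m-2}]\dot R\ne0$.

If $l\ge1$, then $K^{-1}D^{a_1}\zeta$ is the derivative of $D^{a_1-1}\zeta$. Since $D$ preserves power series in $\zeta$ with nonnegative coefficients, $(-1)^l\eta_m(\beta)\ge0$. For odd $k$ and $m$ the term $\beta=0$ in \eqref{parseval} vanishes, so every term is nonnegative. The term $\beta=(3,0,\dots,0)$ is positive, because the derivative of $K\dot K$ has a positive coefficient in every even degree $\ge2$.
\end{proof}

\begin{prop}\label{typeA}
If two nontrivial irreducible characters of $\SU(n)$ have the same distribution on the maximal torus, then their highest weights are equal or dual.
\end{prop}

\begin{proof}
The normalized characters $u=\chi/\chi(1)$ and $u'=\chi'/\chi'(1)$ have the same distribution. Put $\ka=\la+\rho$ and $\ka'=\la'+\rho$, and suppose that $\la'\ne\la,\la^*$. Let $m$ be least with $p_m(\ka)\ne p_m(\ka')$, so that $2\le m\le n$. Replacing $\la'$ by its dual changes the signs of the odd power sums of $\ka'$ and does not change the distribution of $u'$. We make this replacement if it increases $m$.

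Put $\psi=\im(u^n)$ and $\psi'=\im(u'^n)$. For every $N$,
\begin{equation}\label{laplace}
\int_T|u|^{2N}=\int_T|u'|^{2N},\qquad\int_T\psi^2|u|^{2N}=\int_T\psi'^2|u'|^{2N}.
\end{equation}
The integrands are invariant under the center, and $|u|,|u'|<1$ off the center. So, up to exponentially small errors as $N\to\infty$, the same equalities hold for the integrals over $\{e^{iY}\}$, with $Y$ in a small ball in $\ft$. There $\log|u|^2=-q|Y|^2+O(|Y|^4)$ with $q>0$. By \eqref{weyl} and Lemma \ref{first}, the number $q$ is a fixed nonzero multiple of $p_2(\ka)-p_2(\rho)$. The first integral in \eqref{laplace} is asymptotic to a fixed multiple of $(qN)^{-(n-1)/2}$. Hence $q=q'$ and $m>2$. Below we substitute $Y=y/\sqrt N$. The rescaled integrands are bounded by a polynomial in $|y|$ times $e^{-q|y|^2/2}$, so we may pass to the limit under the integral sign. The $C_i$ denote nonzero real constants.

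Suppose that $m$ is even. Lemma \ref{first} gives $\log|u|^2-\log|u'|^2=C_1P_m(Y)+O(|Y|^{m+1})$, so
\[
N^{m/2-1}\bigl(|u|^{2N}-|u'|^{2N}\bigr)\to C_1P_m(y)e^{-q|y|^2}.
\]
The first equality in \eqref{laplace} gives $\E[P_m]=0$, contradicting Lemma \ref{positive}.

Suppose that $m$ is odd. Let $k$ be the least odd number for which $p_k(\ka)$ or $p_k(\ka')$ is nonzero, so that $3\le k\le m$. Then $p_k(\ka)+p_k(\ka')\ne0$. This is clear if $k<m$, and if $k=m$ it holds because dualizing $\la'$ does not increase $m$. Lemma \ref{first}, applied to the pairs $(\ka,\ka')$ and $(\ka,-\ka')$, gives
\[
\psi-\psi'=C_2P_m(Y)+O(|Y|^{m+1}),\qquad\psi+\psi'=C_3P_k(Y)+O(|Y|^{k+1}).
\]
The term $\psi'^2(|u|^{2N}-|u'|^{2N})$ is $O(N^{1-k-m/2})$ after the substitution, and this is $o(N^{-(k+m)/2})$ because $k\ge3$. Hence
\[
N^{(k+m)/2}\bigl(\psi^2|u|^{2N}-\psi'^2|u'|^{2N}\bigr)\to C_2C_3P_k(y)P_m(y)e^{-q|y|^2}.
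\]
The second equality in \eqref{laplace} gives $\E[P_kP_m]=0$, again contradicting Lemma \ref{positive}.
\end{proof}

\section{Main theorem}

\begin{thm}\label{MT}
Let $G\le\U(V)$ be simple and irreducible, and let $G'\le\U(V')$ be a closed subgroup whose Lie algebra is simple. If $\mu_G=\mu_{G'}$, then the pairs $(G,V)$ and $(G',V')$ are isomorphic.
\end{thm}

\begin{proof}
By Theorem \ref{components}, the group $G'$ is connected and has the same rank and dimension as $G$. In particular, if one of the two groups has type $A$, so does the other. As $M_{1,1}(G')=M_{1,1}(G)=1$, the representation $V'$ is irreducible. Proposition \ref{torus} gives $\mu_T=\mu_{T'}$. By Propositions \ref{notA} and \ref{typeA}, an isomorphism of root systems takes $\la$ to $\la'$. It lifts to an isomorphism of the simply connected covers, under which $V$ and $V'$ are unitarily equivalent.
\end{proof}

\begin{cor}\label{all}
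Let $G\le\U(V)$ be simple and irreducible. Suppose that $G$ is exceptional, or is of type $B_r$, $C_r$ or $D_r$ with $r>16$. Then every pair $(G',V')$ with $\mu_{G'}=\mu_G$ is isomorphic to $(G,V)$.
\end{cor}

\begin{proof}
Let $G$ have rank $r$ and Coxeter number $h$. By Theorem \ref{components}, the group $G'$ is connected of rank $r$ and has $rh$ roots. So the ranks and Coxeter numbers of its simple factors satisfy $\sum r_j\le r$ and $\sum r_jh_j=rh$. Suppose that $G'$ is not simple. Then every $r_j$ is less than $r$.

If $G$ has type $G_2$, $F_4$, $E_7$ or $E_8$, then every $h_j$ is less than $h$. If $G$ has type $E_6$, then $h_j\le h$, with equality only for $F_4$. In the classical cases, $h_j\le\max(2r_j,30)\le2r-2\le h$, and $h_j=h$ requires $r_j=r-1$. In every case $\sum r_jh_j<rh$, a contradiction. So Theorem \ref{MT} applies.
\end{proof}

\section{Finitely many moments, and the remaining cases}\label{rest.sec}

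Larsen proved that when $G$ is connected and semisimple and $V$ is irreducible, there is an $N$ such that every pair having the same moments $M_{a,b}$ for $a,b\le N$ has the same Sato--Tate measure \cite[\S3]{La02}. So Theorem \ref{MT} and Corollary \ref{all} remain true when only finitely many moments are assumed to agree, their number depending on $(G,V)$. For example, each nontrivial irreducible representation of the compact group $E_8$ is characterized, among all faithful representations of compact groups, by the dimensions of finitely many spaces of tensor invariants.

Two questions are left open. The first is whether the hypothesis on $G'$ in Theorem \ref{MT} can be dropped in type $A$ and for the classical groups of small rank. The proof of Corollary \ref{all} removes it whenever the rank and the dimension force a compact Lie algebra to be simple. The second is whether $\mu_G$ determines $(G,V)$ for every connected semisimple $G$ acting irreducibly. Theorems \ref{components} and \ref{ehrhart} and Proposition \ref{torus} hold in that generality, but the maximal torus alone cannot distinguish the factors. Indeed, $\mathrm{Spin}(2r+1)$ in its spin representation and $\SU(2)^r$ acting on $(\C^2)^{\otimes r}$ have conjugate maximal tori in $\U(2^r)$.

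\end{document}
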